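\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes_{#1}}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\op}{\mathrm{op}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\RR}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\be}{\mathbf e}
\newcommand*{\imp}[2]{$\mathrm{(#1)}\Longrightarrow\mathrm{(#2)}$}

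\begin{document}
\title[Flat modules over locally convex algebras]%
{Flat modules over locally convex algebras,\\ pure morphisms,\\ and approximate identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complete locally convex algebra with jointly continuous multiplication. We characterize all strictly flat $A$-modules by an approximate form of the equational criterion from ring theory, and we give a similar criterion for flatness. For a cyclic module $A_+/I$, strict flatness turns out to be equivalent to the existence of a right locally bounded approximate identity in $I$, and also to flatness together with a local complementation property of $I$. This removes local $m$-convexity from a theorem of Pirkovskii and replaces his auxiliary hypothesis on $I$ by a necessary and sufficient one. If $A$ is a quasinormable Fr\'echet algebra, then the approximate identity can be taken bounded, so that the Helemskii--Sheinberg criterion holds in its original form. We show that quasinormability is, in a precise sense, optimal here. As applications, we describe amenability by approximate diagonals without assuming local $m$-convexity, and we decompose every amenable nuclear Fr\'echet algebra into a topological direct sum of full matrix algebras.
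\end{abstract}
\maketitle

\section{Introduction}

Flat Banach modules go back to A.~Ya.~Helemskii \cite{Hel71}. Their connection with amenability rests on the following description of flat cyclic modules \cite{Hel71,HS}. Here $A_+$ is the unitization of $A$, and ``b.a.i.'' stands for ``bounded approximate identity''. A subspace is \emph{weakly complemented} if its annihilator is complemented in the strong dual.

\begin{theorem}[Helemskii, Sheinberg]
\label{thm:HS}
For a Banach algebra $A$ and a closed left ideal $I\subset A_+$, the module $A_+/I$ is strictly flat if and only if $I$ has a right b.a.i. For weakly complemented $I$, this is also equivalent to the flatness of $A_+/I$.
\end{theorem}

Helemskii \cite[Problem 11]{Hel31} asked what becomes of the resulting characterizations of amenability for nonnormable algebras. A.~Yu.~Pirkovskii \cite{Pir07,Pir09} found that Theorem~\ref{thm:HS} fails for Fr\'echet algebras, and he introduced \emph{locally} bounded approximate identities to repair it. The main theorem of \cite{Pir09}, together with its supplement on flat modules, reads as follows (see \cite[Corollaries 7.3 and 9.2]{Pir09}).

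\begin{theorem}[Pirkovskii]
\label{thm:Pir}
For a locally $m$-convex Fr\'echet algebra $A$ and a closed left ideal $I\subset A_+$, the module $A_+/I$ is strictly flat if and only if $I$ has a right locally b.a.i. This is also equivalent to the flatness of $A_+/I$, provided that
\begin{itemize}
\item[$(*)$] for some Arens--Michael decomposition $A=\varprojlim A_n$, the closure $I_n$ of the image of $I$ is weakly complemented in $(A_n)_+$ for all $n$.
\end{itemize}
\end{theorem}

There is also a version for nonmetrizable locally $m$-convex algebras \cite[Theorems 7.2 and 9.1]{Pir09}. The proofs reduce the problem to Theorem~\ref{thm:HS}, and so they depend on local $m$-convexity. For general Fr\'echet algebras, C.~P.~Podara \cite{Pod} proved that a right b.a.i. in $I$ is sufficient for strict flatness. The problem of finding a natural substitute for $(*)$ was raised in \cite[Remark 9.2]{Pir09}, and six specific questions about $(*)$ were posed in \cite{Pir07}.

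Our purpose is to dispense with all three restrictions in Theorem~\ref{thm:Pir}: local $m$-convexity, condition $(*)$, and cyclicity. We work with arbitrary \emph{$\Ptens$-algebras}, i.e., complete locally convex algebras with jointly continuous multiplication. For cyclic modules we obtain the following.

\begin{theorem}
\label{thm:A}
Let $A$ be a $\Ptens$-algebra, let $I\subset A_+$ be a closed left ideal, and let $X$ be the completion of $A_+/I$. The following are equivalent:
\begin{enumerate}
\item $X$ is strictly flat;
\item $I$ has a right locally b.a.i.;
\item $X$ is flat, and $I$ is locally weakly complemented in $A_+$.
\end{enumerate}
If $A$ is a quasinormable Fr\'echet algebra, or if $I$ is a DF-space, then these conditions hold if and only if $I$ has a right b.a.i.
\end{theorem}

Local weak complementation (Definition~\ref{def:lwc}) depends only on the position of the subspace $I$ in the locally convex space $A_+$. It follows from $(*)$, it follows from weak complementation if $A$ is a Fr\'echet algebra, and it is automatic if $A_+/I$ is nuclear. For general modules we prove the following criterion.

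\begin{theorem}
\label{thm:B}
A left $\Ptens$-module $X$ over a $\Ptens$-algebra $A$ is strictly flat if and only if for all continuous seminorms $p$ on $A_+$ and $r$ on $X$ there is a continuous seminorm $q$ on $X$ with the following property. Given finitely many $x_j\in X$ and $a_{ij}\in A_+$, and given $\eps>0$, there are finitely many $\xi_k\in X$ and $b_{jk}\in A_+$ such that, for all $i$ and $j$,
\begin{equation}
\label{eq:crit}
x_j=\sum_k b_{jk}\xi_k,\qquad
\sum_k p\Bigl(\sum_j a_{ij}b_{jk}\Bigr)\,r(\xi_k)\le q\Bigl(\sum_j a_{ij}x_j\Bigr)+\eps .
\end{equation}
\end{theorem}

A reduction to Banach modules is impossible in this generality (Example~\ref{ex:Arens}). Instead, we test flatness on a single module that encodes all finite systems of linear equations over $A_+$. The idea comes from the theory of purity and the equational criterion in ring theory \cite[\S4]{Lam}. For normed modules, local descriptions of flatness were found earlier by O.~Yu.~Aristov \cite{Ar} and, in the operator space setting, by J.~Crann \cite{Cr}, whose local lifting property is close in spirit to our notion of a pure morphism.

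After fixing the terminology in Section~\ref{sect:prelim}, we introduce pure morphisms in Section~\ref{sect:pure}. In Section~\ref{sect:flat} we prove Theorem~\ref{thm:B} and its counterpart for flat modules. The equivalence of (i)--(iii) in Theorem~\ref{thm:A} is deduced in Section~\ref{sect:cyclic}. The last assertion of that theorem, which extends \cite[Theorem 8.3]{Pir09}, is proved in Section~\ref{sect:qn}. Section~\ref{sect:amen} deals with amenability. In Section~\ref{sect:ex} we show that quasinormability is optimal, and we answer the six questions from \cite{Pir07}.

\section{Preliminaries}
\label{sect:prelim}

All vector spaces are complex. A \emph{seminorm} on a locally convex space $E$ always means a continuous seminorm. We write $E^\sim$ for the Hausdorff completion of $E$, and $E_p$ for the Banach space associated with a seminorm $p$. The dual $E_p^*$ is viewed as a subspace of $E^*$, with unit ball $\{f:|f|\le p\}$.

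A locally convex algebra $B$ has a \emph{right locally b.a.i.} \cite[Section 6]{Pir09} if for each seminorm $p$ there is $C>0$ such that for each finite set $\Phi\subset B$ and each $\eps>0$ some $e\in B$ satisfies
\[
p(e)\le C,\qquad p(a-ae)\le\eps\quad(a\in\Phi).
\]
The algebra has a right b.a.i. exactly when these elements $e$ can be chosen in a single bounded set, for all $p$, $\Phi$, and $\eps$.

Throughout, $R$ is a unital $\Ptens$-algebra. A \emph{module} is a unital $R$-module with a locally convex topology for which the action is jointly continuous, and morphisms are continuous. Modules need not be complete or Hausdorff; the complete Hausdorff ones are the \emph{$\Ptens$-modules}. Results on an arbitrary $\Ptens$-algebra $A$ are obtained by taking $R=A_+$.

For a right module $Y$ and a left module $X$, the algebraic tensor product $Y\otimes_RX$ carries the seminorms
\[
(s\otimes r)(w)=\inf\Bigl\{\sum_k s(y_k)r(x_k): w=\sum_k y_k\otimes x_k\Bigr\},
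\]
where $s$ and $r$ are seminorms on $Y$ and $X$. The same convention applies to $\otimes=\otimes_\CC$. By the universal property, $(Y\otimes_RX)^\sim=Y^\sim\ptens{R}X^\sim$.

\begin{definition}
\label{def:flat}
A left module $X$ is \emph{strictly flat} if, for each right module $Y$ and each submodule $Z\subset Y$, the natural map $\iota\colon Z\otimes_RX\to Y\otimes_RX$ has the following property: for each seminorm $\nu$ on $Z\otimes_RX$ there are seminorms $s$ on $Y$ and $q$ on $X$ such that
\[
\nu(w)\le(s\otimes q)(\iota w)\qquad(w\in Z\otimes_RX).
\]
The module $X$ is \emph{flat} if this holds whenever $Z$ is the range of a continuous linear projection on $Y$.
\end{definition}

The displayed property says precisely that $Z^\sim\ptens{R}X^\sim\to Y^\sim\ptens{R}X^\sim$ is topologically injective. Completion preserves embeddings and projections. Hence it suffices to consider complete $Y$ and closed $Z$, and $X$ is (strictly) flat if and only if $X^\sim$ is. Since $\ptens{R}$ preserves cokernels \cite[Proposition 3.3]{Pir09}, strict flatness is the exactness condition of \cite[Theorem 7.2(ii)]{Pir09}, while flatness is the \emph{topological flatness} of \cite{PP}, taken relative to all complete spaces. For Fr\'echet modules over Fr\'echet algebras both notions agree with Helemskii's (Remark~\ref{rem:Fr}).

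Elements $x\in X^n$ are regarded as columns. For $a\in M_{m,n}(R)$ we define $ax\in X^m$ by $(ax)_i=\sum_ja_{ij}x_j$, and for a seminorm $q$ on $X$ we put $q(x)=\sum_jq(x_j)$. The standard basis vectors of $R^n$ are denoted by $\be_j$.

We shall use a standard algebraic fact. If $\sum_jy_j\otimes x_j=0$ in $Y\otimes_RX$, then, after adjoining finitely many terms with $y_j=0$, there are a finite matrix $a$ and elements $v_i\in Y$ such that
\begin{equation}
\label{eq:vanish}
ax=0,\qquad y_j=\sum_iv_ia_{ij}\quad\text{for all }j.
\end{equation}
To see this, extend $(x_j)$ to a generating family of $X$, and apply the right exact functor $Y\otimes_R(\,\cdot\,)$ to the corresponding free presentation.

\section{Pure morphisms}
\label{sect:pure}

\begin{definition}
\label{def:pure}
A surjective morphism $\pi\colon F\to X$ of left modules is \emph{pure} if for each seminorm $P$ on $F$ there is a seminorm $q$ on $X$ with the following property: for all $m,n\in\N$, $x\in X^n$, $a\in M_{m,n}(R)$, and $\eps>0$ there is $u\in F^n$ such that
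\[
\pi u=x,\qquad P((au)_i)\le q((ax)_i)+\eps\quad(i=1,\dots,m).
\]
If this is required only for scalar matrices $a$, we call $\pi$ \emph{$\CC$-pure}.
\end{definition}

The point is that $q$ depends neither on the matrix nor on its size. An apparently weaker estimate is already sufficient.

\begin{lemma}
\label{lem:weak}
Let $\pi\colon F\to X$ be a surjective morphism. Suppose that for each seminorm $P$ on $F$ there is a seminorm $q$ on $X$ such that
\[
\inf\{P(au):\pi u=x\}\le q(x)+q(ax)
\]
for all $x$ and $a$. Then $\pi$ is pure.
\end{lemma}
\begin{proof}
Fix $x$, $a$, and $\eps$. Given $t_1,\dots,t_m\ge0$, apply the hypothesis to $N\diag(t)a$, divide by $N$, and let $N\to\infty$. This gives
\begin{equation}
\label{eq:weights}
\inf_{\pi u=x}\sum_it_iP((au)_i)\le\sum_it_iq((ax)_i).
\end{equation}
Let $D$ be the set of all $v\in\RR^m$ such that some lifting $u$ of $x$ satisfies $P((au)_i)<v_i$ for all $i$. This set is nonempty, open, convex, and stable under adding nonnegative vectors. Put $c_i=q((ax)_i)+\eps$. If $c\notin D$, then there is $t\ne0$ with $\sum t_iv_i\ge\sum t_ic_i$ for all $v\in D$. Necessarily $t_i\ge0$ for all $i$, and we get a contradiction with \eqref{eq:weights}. Thus $c\in D$.
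\end{proof}

\begin{lemma}
\label{lem:image}
If $\pi\colon F\to X$ is pure and $F$ is flat (respectively, strictly flat), then so is $X$.
\end{lemma}
\begin{proof}
Let $Z\subset Y$ and $\nu$ be as in Definition~\ref{def:flat}. Choose seminorms $s$ on $Y$ and $P$ on $F$ such that $\nu((\id\otimes\pi)w')\le(s\otimes P)(\iota w')$ for $w'\in Z\otimes_RF$. Let $q$ correspond to $P$ by purity.

Take $w\in Z\otimes_RX$ and any representation $\iota w=\sum_jy_j\otimes x_j$. After adjoining terms with $y_j=0$, we may write $w=\sum_jz_j\otimes x_j$ with $z_j\in Z$. By \eqref{eq:vanish}, we may also assume that $z_j-y_j=\sum_iv_ia_{ij}$, where $ax=0$. Applying purity to the matrix $\binom{1_n}{a}$, we find a lifting $u$ of $x$ with $P(u_j)\le q(x_j)+\eps$ and $P((au)_i)\le\eps$. The element $w'=\sum_jz_j\otimes u_j$ lifts $w$, and
\[
\iota w'=\sum_jy_j\otimes u_j+\sum_iv_i\otimes(au)_i.
\]
Hence $\nu(w)\le\sum_js(y_j)(q(x_j)+\eps)+\eps\sum_is(v_i)$. Letting $\eps\to0$ and then varying the representation of $\iota w$, we obtain $\nu(w)\le(s\otimes q)(\iota w)$.
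\end{proof}

\begin{definition}
\label{def:lwc}
A subspace $K$ of a locally convex space $F$ is \emph{locally weakly complemented} if for each seminorm $P$ on $F$ there is a linear map $Q\colon F_P^*\to K^\perp$ that is the identity on $F_P^*\cap K^\perp$ and takes the unit ball of $F_P^*$ to an equicontinuous set.
\end{definition}

It suffices to check this for a fundamental system of seminorms. For Banach spaces the condition is just weak complementation, and in that case the next result is a familiar fact on locally complemented subspaces (cf.\ \cite{Kal}).

\begin{prop}
\label{prop:lwc}
A subspace $K\subset F$ is locally weakly complemented if and only if the quotient map $\pi\colon F\to X=F/K$ is $\CC$-pure.
\end{prop}
\begin{proof}
We identify $K^\perp$ with $X^*$. Given $P$ and $Q$ as in Definition~\ref{def:lwc}, put $q(\xi)=\sup\{|(Qf)(\xi)|:|f|\le P\}$. Let $a$ be a scalar matrix, and let $u^0$ lift $x\in X^n$. By the Hahn--Banach theorem, there are functionals $f_i$ with $|f_i|\le P$ such that $(f_1,\dots,f_m)$ annihilates $aK^n$ and
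\[
\inf_{\pi u=x}P(au)=\sum_if_i((au^0)_i).
\]
The functionals $g_j=\sum_ia_{ij}f_i$ belong to $K^\perp$, so $g_j=\sum_ia_{ij}Qf_i$. The infimum therefore equals $\sum_jg_j(u_j^0)=\sum_i(Qf_i)((ax)_i)\le q(ax)$. Now apply Lemma~\ref{lem:weak} with $R=\CC$.

Conversely, let $\pi$ be $\CC$-pure, and let $q$ correspond to $P$. For a finite set $S\subset X$ and $\delta>0$, apply Definition~\ref{def:pure} to a basis of $\spn S$. We get a linear section $\sigma_{S,\delta}\colon\spn S\to F$ of $\pi$ such that
\begin{equation}
\label{eq:section}
P(\sigma_{S,\delta}\,\xi)\le q(\xi)+\delta\qquad(\xi\in S).
\end{equation}
Put $(Qf)(\xi)=\lim f(\sigma_{S,\delta}\,\xi)$, the limit being taken along an ultrafilter that refines the order filter on the pairs $(S,\delta)$. Then $Q$ is linear, it fixes $F_P^*\cap K^\perp$, and $|Qf|\le q$ whenever $|f|\le P$.
\end{proof}

\begin{prop}
\label{prop:suff}
A closed subspace $K\subset F$ is locally weakly complemented in each of the following cases:
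\begin{enumerate}
\item $K$ is complemented;
\item $F$ is quasibarrelled (e.g., Fr\'echet), and $K$ is weakly complemented;
\item for a fundamental system of seminorms $P$, the closure of the image of $K$ is weakly complemented in $F_P$;
\item $F/K$ is nuclear.
\end{enumerate}
\end{prop}
\begin{proof}
In cases (i) and (ii) there is a projection of $F^*$ onto $K^\perp$ that preserves equicontinuity. In (i) it is an adjoint map, and in (ii) we use the fact that strongly bounded sets are equicontinuous. In case (iii), let $Q$ be a bounded projection of $F_P^*$ onto $F_P^*\cap K^\perp$. In case (iv), we have $F_P^*\cap K^\perp=(F/K)_r^*$, where $r$ is the quotient seminorm of $P$. The inclusion of this space into a suitable $(F/K)_q^*$ is nuclear, so it extends to a bounded operator on $F_P^*$ by the Hahn--Banach theorem.
\end{proof}

\section{Flat and strictly flat modules}
\label{sect:flat}

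We begin by constructing the test modules. For each finite matrix $a$ over $R$, of size $m\times n$, consider the right modules
\[
Y_a=R^n\oplus R^m,\qquad Z_a=\{(b,ab):b\in R^n\}\subset Y_a,\qquad W_a=R^m.
\]
Let $\mathcal Y$, $\mathcal Z$, and $\mathcal W$ be their algebraic direct sums over all $a$. For a seminorm $p$ on $R$, define $\hat p$ on $\mathcal Y$ as the sum of the values of $p$ at all coordinates. Define $\bar p$ on $\mathcal W$ as the sum of the seminorms
\[
p_a(w)=\inf\{p(b)+p(d):w=ab+d,\ b\in R^n,\ d\in R^m\}\qquad(w\in W_a).
\]
We topologize $\mathcal Z\subset\mathcal Y$ and $\mathcal W$ by these seminorms. The actions are jointly continuous: if $p(bc)\le p_1(b)p_1(c)$ on $R$, then $\hat p(yc)\le\hat p_1(y)p_1(c)$ and $\bar p(wc)\le\bar p_1(w)p_1(c)$.

The following result contains Theorem~\ref{thm:B}.

\begin{theorem}
\label{thm:strflat}
For a left module $X$, the following are equivalent:
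\begin{enumerate}
\item $X$ is strictly flat;
\item each open morphism $\pi\colon F\to X$ is pure;
\item for all seminorms $p$ on $R$ and $r$ on $X$ there is a seminorm $q$ on $X$ such that, for all $x\in X^n$, $a\in M_{m,n}(R)$, and $\eps>0$, the system \eqref{eq:crit} has a solution with finitely many $b_{jk}\in R$ and $\xi_k\in X$.
\end{enumerate}
\end{theorem}
\begin{proof}
\imp{i}{ii}. Given a seminorm $P$ on $F$, choose seminorms $p$ and $P'$ with $P(bf)\le p(b)P'(f)$ for $b\in R$, $f\in F$. Let $r$ be the quotient seminorm of $P'$ on $X$; it is continuous because $\pi$ is open. By (i), there are $p_1$ and $q$ such that
\[
(\hat p|_{\mathcal Z}\otimes r)(w)\le(\hat p_1\otimes q)(\iota w)\qquad(w\in\mathcal Z\otimes_RX).
\]
Rescaling $p_1$ and $q$, we may assume that $p_1(1)\le1$.

Fix $x$, $a$, and $\eps$, and put $w=\sum_j(\be_j,a\be_j)\otimes x_j\in Z_a\otimes_RX$. Then
\[
\iota w=\sum_j(\be_j,0)\otimes x_j+\sum_i(0,\be_i)\otimes(ax)_i.
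\]
Consequently $w=\sum_kz_k\otimes\xi_k$ for some $z_k\in\mathcal Z$ and $\xi_k\in X$ with
\[
\sum_k\hat p(z_k)r(\xi_k)<q(x)+q(ax)+\eps.
\]
Projecting onto the summand $Z_a$, we may assume that $z_k=(b_k,ab_k)$. The isomorphism $Z_a\otimes_RX\cong X^n$ then gives $x=\sum_kb_k\xi_k$. Lift each $\xi_k$ to $f_k\in F$ with $P'(f_k)$ sufficiently close to $r(\xi_k)$. Then $u=\sum_kb_kf_k$ lifts $x$, and
\[
P(au)\le\sum_kp(ab_k)P'(f_k)<q(x)+q(ax)+\eps.
\]
By Lemma~\ref{lem:weak}, $\pi$ is pure.

\imp{ii}{iii}. Let $\Lambda(X)$ be the algebraically free module with basis $(\delta_\xi)_{\xi\in X}$, topologized by the seminorms
\[
\sum_\xi b_\xi\delta_\xi\mapsto\sum_\xi p(b_\xi)r(\xi).
\]
The map $\Lambda(X)\to X$, $\delta_\xi\mapsto\xi$, is continuous. It is open, because the above seminorm of $\delta_\xi$ is $p(1)r(\xi)$. Condition (iii) states exactly that this map is pure.

\imp{iii}{i}. For each right module $Y$, the space $Y\otimes_R\Lambda(X)$ is the direct sum $\bigoplus_\xi Y$. By the joint continuity of the action on $Y$, its topology is given by the seminorms $\sum_\xi s(y_\xi)r(\xi)$. This description is compatible with passing to submodules of $Y$, so $\Lambda(X)$ is strictly flat. It remains to apply Lemma~\ref{lem:image}.
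\end{proof}

For flat modules, the role of $\Lambda(X)$ is played by $R\otimes X$.

\begin{theorem}
\label{thm:flat}
For a left module $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is flat;
\item the morphism $\mu\colon R\otimes X\to X$, $b\otimes\xi\mapsto b\xi$, is pure;
\item each $\CC$-pure morphism $\pi\colon F\to X$ is pure.
\end{enumerate}
\end{theorem}
\begin{proof}
\imp{i}{ii}. For an element $w$ of a right module, $c\in R$, and $\xi\in X$, write $\partial(w,c,\xi)=w\otimes c\xi-wc\otimes\xi$, the tensor product being over $\CC$. Given a seminorm $P$ on $R\otimes X$, choose $p$ and $r$ such that
\[
P(1\otimes\xi)\le r(\xi),\qquad P(\partial(b,c,\xi))\le p(b)p(c)r(\xi)\qquad(b,c\in R,\ \xi\in X).
\]
Let $R$ act on $\mathcal W\otimes R$ through the second factor, and let $L$ be the kernel of the action $\mathcal W\otimes R\to\mathcal W$. This submodule is the range of the continuous projection $w\otimes c\mapsto w\otimes c-wc\otimes1$. By (i), there are $p_1$ and $q$, with $p_1(1)\le1$, such that
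\begin{equation}
\label{eq:L}
\bigl((\bar p\otimes p)|_L\otimes r\bigr)(\ell)\le\bigl((\bar p_1\otimes p_1)\otimes q\bigr)(\iota\ell)\qquad(\ell\in L\otimes_RX).
\end{equation}

Fix $x$, $a$, and $\eps$. Using the basis vectors $\be_i$ of $W_a$, put
\[
\ell=\sum_{i,j}(\be_ia_{ij}\otimes1-\be_i\otimes a_{ij})\otimes x_j.
\]
Under the isomorphism $(\mathcal W\otimes R)\otimes_RX\cong\mathcal W\otimes X$, the element $\iota\ell$ becomes
\[
\omega=\sum_ja\be_j\otimes x_j-\sum_i\be_i\otimes(ax)_i.
\]
Since $\bar p_1(a\be_j)\le1$ and $\bar p_1(\be_i)\le1$, the right-hand side of \eqref{eq:L} is at most $q(x)+q(ax)$. Observe that if $l=\sum_hw_h\otimes c_h\in L$, then $\iota(l\otimes\xi)$ corresponds to $\sum_h\partial(w_h,c_h,\xi)$. Hence \eqref{eq:L} provides a finite representation
\[
\omega=\sum_k\partial(w_k,c_k,\xi_k),\qquad\sum_k\bar p(w_k)p(c_k)r(\xi_k)<q(x)+q(ax)+\eps.
\]
Projecting onto $W_a$, we may assume that $w_k\in W_a$. By the definition of $p_a$, we can write $w_k=ab_k+d_k$ in such a way that the last inequality holds with $p(d_k)$ in place of $\bar p(w_k)$. Put
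\[
\beta=\sum_k\partial(b_k,c_k,\xi_k)\in(R\otimes X)^n,\qquad
\gamma=\sum_k\partial(d_k,c_k,\xi_k)\in(R\otimes X)^m.
\]
Then $\mu\beta=0$ and $a(1\otimes x)-1\otimes ax=\omega=a\beta+\gamma$. Thus $u=1\otimes x-\beta$ lifts $x$, and
\[
P(au)=P(1\otimes ax+\gamma)\le r(ax)+q(x)+q(ax)+\eps.
\]
Lemma~\ref{lem:weak}, applied with the seminorm $q+r$, shows that $\mu$ is pure.

\imp{ii}{iii}. Given a seminorm $P$ on $F$, choose $p$ and $P'$ with $P(bf)\le p(b)P'(f)$. Let $r$ correspond to $P'$ by the $\CC$-purity of $\pi$, and let $q$ correspond to $p\otimes r$ by the purity of $\mu$. For given $x$, $a$, and $\eps$, there is $v\in(R\otimes X)^n$ such that $\mu v=x$ and
\[
(av)_i=\sum_kc_{ik}\otimes\xi_{ik},\qquad\sum_kp(c_{ik})r(\xi_{ik})<q((ax)_i)+\eps.
\]
Choose a finite set $S\subset X$ that contains all the $\xi_{ik}$ and satisfies $v\in(R\otimes\spn S)^n$. As in \eqref{eq:section}, there is a linear section $\sigma\colon\spn S\to F$ of $\pi$ with $P'(\sigma\xi)\le r(\xi)+\delta$ for $\xi\in S$. Let $u$ be the image of $v$ under the $R$-linear map $c\otimes\xi\mapsto c\,\sigma(\xi)$. Then $\pi u=x$ and $(au)_i=\sum_kc_{ik}\sigma(\xi_{ik})$. For small $\delta$ this gives $P((au)_i)\le q((ax)_i)+\eps$.

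\imp{iii}{i}. The morphism $\mu$ has a continuous linear section, so it is $\CC$-pure and hence pure. The module $R\otimes X$ is flat, because $Y\otimes_R(R\otimes X)$ is topologically isomorphic to $Y\otimes X$. Now use Lemma~\ref{lem:image}.
\end{proof}

The two theorems, together with Lemma~\ref{lem:image} and Proposition~\ref{prop:lwc}, identify the difference between flatness and strict flatness.

\begin{corollary}
\label{cor:three}
Let $F$ be a strictly flat left module and $K\subset F$ a submodule. The following are equivalent:
\begin{enumerate}
\item $F/K$ is strictly flat;
\item the quotient map $F\to F/K$ is pure;
\item $F/K$ is flat, and $K$ is locally weakly complemented in $F$.
\end{enumerate}
\end{corollary}

Note that every module $X$ has the form $F/K$, for example with $F=\Lambda(X)$.

\begin{remark}
\label{rem:Fr}
In proving \imp{i}{ii} in the two theorems, we applied Definition~\ref{def:flat} only to $\mathcal Z\subset\mathcal Y$ and to $L\subset\mathcal W\otimes R$, respectively. If $R$ is a Fr\'echet algebra, then the completions of these modules are Fr\'echet modules. So in this case it is enough to test (strict) flatness on Fr\'echet modules. By the Open Mapping Theorem, Definition~\ref{def:flat} is therefore equivalent, for Fr\'echet $X$, to the classical definition used in \cite{HelBook,Pir09}.
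\end{remark}

\section{Flat and strictly flat cyclic modules}
\label{sect:cyclic}

In this section $I\subset R$ is a closed left ideal, $X=R/I$, and $x_0=1+I$.

\begin{lemma}
\label{lem:cyclic}
A surjective morphism $\pi\colon F\to X$ is pure if and only if for each seminorm $P$ on $F$ there is $C>0$ such that, for each finite set $\Phi\subset I$ and each $\eps>0$, some $u_0\in F$ satisfies
\[
\pi u_0=x_0,\qquad P(u_0)\le C,\qquad P(au_0)\le\eps\quad(a\in\Phi).
\]
\end{lemma}
\begin{proof}
For necessity, apply Definition~\ref{def:pure} with $n=1$ and $x=x_0$ to the column formed by $1$ and the elements of $\Phi$. One can take $C=q(x_0)+1$.

For sufficiency, given $P$, choose $p$ and $P'\ge P$ with $P(bf)\le p(b)P'(f)$. Let $C$ correspond to $P'$, and let $q$ be the quotient seminorm of $Cp$ on $X$. Given $x$, $a$, and $\eps$, write $x_j=c_jx_0$ with $c\in R^n$, and find $k_i\in I$ such that
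\[
Cp((ac)_i-k_i)\le q((ax)_i)+\eps/2.
\]
Choose a lifting $u_0$ of $x_0$ with $P'(u_0)\le C$ and $P'(k_iu_0)\le\eps/2$ for all $i$. Then $u_j=c_ju_0$ lifts $x_j$, and the equality $(au)_i=((ac)_i-k_i)u_0+k_iu_0$ gives $P((au)_i)\le q((ax)_i)+\eps$.
\end{proof}

For $R=A_+$, the next theorem is the first assertion of Theorem~\ref{thm:A}.

\begin{theorem}
\label{thm:cyclic}
The following are equivalent:
\begin{enumerate}
\item $(R/I)^\sim$ is strictly flat;
\item $I$ has a right locally b.a.i.;
\item $(R/I)^\sim$ is flat, and $I$ is locally weakly complemented in $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
The liftings of $x_0$ to $R$ are the elements $1-e$ with $e\in I$. By Lemma~\ref{lem:cyclic}, condition (ii) means that $R\to R/I$ is pure. Since $R$ is a strictly flat module, Corollary~\ref{cor:three} applies.
\end{proof}

By Proposition~\ref{prop:suff}(iii), this contains Theorem~\ref{thm:Pir}. Parts (ii) and (iv) of the same proposition give the following.

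\begin{corollary}
Let $A$ be a Fr\'echet algebra and $I\subset A_+$ a closed left ideal. Suppose that $I$ is weakly complemented or that $A_+/I$ is nuclear. Then $A_+/I$ is flat if and only if $I$ has a right locally b.a.i.
\end{corollary}

Theorem~\ref{thm:flat} and Lemma~\ref{lem:cyclic} also yield a flatness criterion with no hypothesis on $I$.

\begin{corollary}
The module $(R/I)^\sim$ is flat if and only if for each seminorm $P$ on $R\otimes(R/I)$ there is a $P$-bounded net $(u_\alpha)$ such that $\mu u_\alpha=x_0$ and $P(au_\alpha)\to0$ for all $a\in I$.
\end{corollary}

\section{Quasinormable Fr\'echet algebras and DF-algebras}
\label{sect:qn}

A locally convex space is \emph{quasinormable} if for each seminorm $p$ there is a seminorm $q$ such that, for each $\eps>0$, we have $\{q\le1\}\subset D+\{p\le\eps\}$ with $D$ bounded. For Fr\'echet spaces this is equivalent to the following condition \cite[26.14]{MV}, in which $p,q,r$ range over seminorms:
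\begin{equation}
\label{eq:QN}
\forall p\ \exists q\ \forall r\ \forall\eps>0\ \exists C>0:\quad
\{q\le1\}\subset\{r\le C\}+\{p\le\eps\}.
\end{equation}

By \cite[Theorem 8.3]{Pir09}, a quasinormable locally $m$-convex Fr\'echet algebra with a right locally b.a.i. has a right b.a.i. We remove local $m$-convexity and pass to ideals. The latter step needs an argument, because quasinormability is not inherited by closed subspaces.

\begin{theorem}
\label{thm:qn}
Let $R$ be a unital quasinormable Fr\'echet algebra, and let $I\subset R$ be a closed left ideal with a right locally b.a.i. Then $I$ is quasinormable and has a right b.a.i.
\end{theorem}
\begin{proof}
We first check \eqref{eq:QN} for $I$. Given a seminorm $p$ on $R$, choose $p'\ge p$ with $p(ab)\le p'(a)p'(b)$, and let $q$ correspond to $p'$ by \eqref{eq:QN} for $R$. Given $r$ and $\eps$, choose $r'\ge p'$ with $r(ab)\le r'(a)r'(b)$, and let $C_0$ be the bound of the locally b.a.i. for $r'$. There is $C$ such that each $k\in I$ with $q(k)\le1$ can be written as $k=v+w$, where $v,w\in R$, $r'(v)\le C$, and $p'(w)\le\eps/C_0$. Take $e\in I$ with $r'(e)\le C_0$ and $p(k-ke)\le\eps$. Both summands in
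\[
k=ve+(we+k-ke)
\]
belong to $I$. They satisfy $r(ve)\le CC_0$ and $p(we+k-ke)\le2\eps$. Thus $I$ is quasinormable.

We can now choose a fundamental sequence $p_1\le p_2\le\cdots$ of seminorms on $R$ with two properties. First, $p_n(ab)\le p_{n+1}(a)p_{n+1}(b)$. Second, for each $\eta>0$, each $p_{n+1}$-bounded subset of $I$ is contained in $D+\{p_n\le\eta\}$ for some bounded set $D\subset I$.

Call $S\subset I$ \emph{$n$-good} if it is $p_n$-bounded and, for each finite $\Phi\subset I$ and each $\eps>0$, contains an element $e$ with $p_n(a-ae)\le\eps$ for $a\in\Phi$. By hypothesis, $n$-good sets exist for every $n$. We construct $(n+2)$-good sets $S_n$ such that
\begin{equation}
\label{eq:Sn}
S_{n+1}\subset S_n+\{p_n\le2^{-n}\}.
\end{equation}
Let $S_1$ be any $3$-good set. Given $S_n$, take an $(n+4)$-good set $T$. Choose $\eta>0$ with $\eta\,p_{n+1}(1-g)\le2^{-n-1}$ for all $g\in T$, and choose a bounded set $D\subset I$ with $S_n\subset D+\{p_{n+1}\le\eta\}$. For each $g\in T$, find $f\in S_n$ with $p_n(g-gf)\le2^{-n-1}$. Write $f=b+h$ with $b\in D$ and $p_{n+1}(h)\le\eta$, and put $e_g=g+b-gb\in I$. Then
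\[
1-e_g=(1-g)(1-b),\qquad e_g-f=(g-gf)-(1-g)h.
\]
As $p_{n+4}(1-b)$ is bounded for $b\in D$, the first identity shows that $S_{n+1}=\{e_g:g\in T\}$ is $(n+3)$-good. The second identity gives \eqref{eq:Sn}.

By \eqref{eq:Sn}, the set $\bigcup_{n\ge k}S_n$ is $p_k$-bounded for each $k$. Choose bounded sets $D_n\subset I$ with $S_n\subset D_n+\{p_n\le1/n\}$. Discarding superfluous points, we may also assume that $D_n\subset S_n+\{p_n\le1/n\}$. Then $\bigcup_nD_n$ is bounded. Finally, given $\Phi$, $k$, $\eps$, and $n>k$, take $e\in S_n$ with $p_k(a-ae)\le\eps$ for $a\in\Phi$, and take $b\in D_n$ with $p_n(e-b)\le1/n$. We have
\[
p_k(a-ab)\le\eps+p_{k+1}(a)/n\qquad(a\in\Phi).
\]
Since $n$ can be arbitrarily large, $\bigcup_nD_n$ contains a right approximate identity for $I$.
\end{proof}

A DF-space has a fundamental sequence of bounded sets. Moreover, a countable intersection of closed absolutely convex $0$-neighborhoods in it is a $0$-neighborhood whenever it absorbs all bounded sets.

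\begin{prop}
\label{prop:DF}
If a locally convex algebra $B$ is a DF-space and has a right locally b.a.i., then it has a right b.a.i.
\end{prop}
\begin{proof}
Let $(D_n)$ be an increasing fundamental sequence of absolutely convex bounded sets, and suppose that $B$ has no right b.a.i. Then there are finite sets $\Phi_n$ and seminorms $p_n$ such that the function
\[
\varphi_n(b)=\max_{a\in\Phi_n}p_n(a-ab)
\]
is at least $3$ on $nD_n$. Choose absolutely convex $0$-neighborhoods $V_n$ with $p_n(av)\le1/n$ for $a\in\Phi_n$, $v\in V_n$. Then $\varphi_n\ge2$ on $n\,\overline{D_n+V_n}$. Choose also $\lambda_n>0$ with $p_n\le\lambda_n$ on $D_n$. The set
\[
U=\bigcap_n\bigl(\overline{D_n+V_n}\cap\{p_n\le\lambda_n\}\bigr)
\]
absorbs each $D_k$, so it is a $0$-neighborhood. By hypothesis, for sufficiently large $n$ there is $b\in nU$ such that $a-ab\in\lambda_n^{-1}U$ for all $a\in\Phi_n$. Then $\varphi_n(b)\le1$, a contradiction.
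\end{proof}

This completes the proof of Theorem~\ref{thm:A}. Since Fr\'echet--Schwartz spaces are quasinormable and Montel, we also get the following.

\begin{corollary}
\label{cor:proj}
Let $R$ be a unital Fr\'echet--Schwartz algebra. Then each algebraically finitely generated, strictly flat Fr\'echet module is projective. If $R/I$ is strictly flat, then $I$ has a right identity. For nuclear $R$, both assertions hold with ``flat'' in place of ``strictly flat''.
\end{corollary}
\begin{proof}
Write the module as $X=F/K$, where $F$ is the free module of rows of length $n$. The map $F\to X$ is pure by Corollary~\ref{cor:three} and, in the nuclear case, by Proposition~\ref{prop:suff}(iv). Let $J\subset M_n(R)$ be the closed left ideal of matrices whose rows lie in $K$, and let $x\in X^n$ be the column of canonical generators. The liftings of $x$ to $F^n=M_n(R)$ are the matrices $1-e$ with $e\in J$, and $cx=0$ for all $c\in J$. Applying purity to the matrix obtained by stacking $1_n$ and finitely many elements of $J$, we see that $J$ has a right locally b.a.i. By Theorem~\ref{thm:qn}, it has a right b.a.i. This net has a cluster point $e$ by the Montel property, and $e$ is a right identity of $J$. The morphism $v\mapsto ve$ projects $F$ onto $K$, so $X$ is a direct summand of $F$.
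\end{proof}

\section{Amenable locally convex algebras}
\label{sect:amen}

Let $A$ be a $\Ptens$-algebra. Put $A^e=A_+\Ptens A_+^\op$, let $\pi\colon A^e\to A_+$ be the product map, and put $I^\Delta=\Ker\pi$. We call $A$ \emph{amenable} if $A_+=A^e/I^\Delta$ is a flat $A^e$-module. This is the usual notion for Fr\'echet algebras, and the topological amenability of \cite{PP} in general. For $a\in A$ and $M\in A^e$ we write
\[
[a,M]=a\cdot M-M\cdot a=(a\otimes1-1\otimes a)M.
\]
A \emph{bounded approximate diagonal} is a bounded net $(N_\alpha)$ in $A\Ptens A$ such that $[a,N_\alpha]\to0$ and $\pi(N_\alpha)a\to a$ for all $a\in A$. The algebra has a \emph{locally bounded approximate diagonal} \cite[Definition 6.2]{Pir09} if, for all seminorms $P$ on $A\Ptens A$ and $p$ on $A$, there is a $P$-bounded net with $P([a,N_\alpha])\to0$ and $p(\pi(N_\alpha)a-a)\to0$ for all $a\in A$.

For locally $m$-convex Fr\'echet algebras, the next result is contained in \cite[Theorems 9.5 and 9.7]{Pir09}.

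\begin{theorem}
\label{thm:amen}
For a $\Ptens$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is amenable;
\item $A_+$ is a strictly flat $A^e$-module;
\item $I^\Delta$ has a right locally b.a.i.;
\item $A$ has a locally bounded approximate diagonal.
\end{enumerate}
For quasinormable Fr\'echet algebras and for DF-algebras, one can add:
\begin{enumerate}
\setcounter{enumi}{4}
\item $I^\Delta$ has a right b.a.i.;
\item $A$ has a bounded approximate diagonal.
\end{enumerate}
\end{theorem}
\begin{proof}
The ideal $I^\Delta$ is the range of the projection $M\mapsto M-\pi(M)\otimes1$. Hence (i)--(iii) are equivalent by Theorem~\ref{thm:cyclic}. Quasinormable Fr\'echet spaces and DF-spaces are stable under $\Ptens$ (see \cite[15.6.5]{Jar} and \cite[41.4]{Ko}) and under passing to complemented subspaces. For such $A$, conditions (iii) and (v) are therefore equivalent by Section~\ref{sect:qn}.

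We now prove that (v) and (vi) are equivalent for every $A$, by computations familiar from the Banach case (cf.\ \cite{Joh} and \cite[VII.2]{HelBook}). They involve only a fixed finite number of continuous multilinear maps. Thus boundedness and convergence of the new net in a prescribed seminorm follow from those of the given net in one sufficiently large seminorm. The same argument therefore proves the equivalence of (iii) and (iv).

\imp{v}{vi}. Let $(e_\alpha)$ be a right b.a.i. in $I^\Delta$, and put $M_\alpha=1\otimes1-e_\alpha$. Then $\pi(M_\alpha)=1$ and $[a,M_\alpha]\to0$. Let $\kappa\colon A_+\to\CC$ be the character with kernel $A$. The elements $g_\alpha=1-(\kappa\otimes\id)(M_\alpha)$ of $A$ form a bounded net, and $g_\alpha a-a=(\kappa\otimes\id)[a,M_\alpha]\to0$. Hence also $g_\alpha^2a-a=(1+g_\alpha)(g_\alpha a-a)\to0$. Consider the bounded family
\[
N_{\alpha\beta}=M_\alpha(g_\beta\otimes g_\beta)\in A\Ptens A,
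\]
where the product is taken in $A^e$. We have $[a,N_{\alpha\beta}]=[a,M_\alpha](g_\beta\otimes g_\beta)\to0$ uniformly in $\beta$. Furthermore, $\pi(M(g_\beta\otimes g_\beta))a\to\pi(M)a$ for each $M\in A^e$. Indeed, for $M=b\otimes c$ this reads $bg_\beta^2ca\to bca$, and the general case follows by density and boundedness. Choosing first $\alpha$ and then $\beta$, we obtain (vi).

\imp{vi}{v}. Given a bounded approximate diagonal $(N_\alpha)$, we omit the index and put $e=\pi(N)$ and $M=(1-e)\otimes(1-e)+(2-e)\cdot N$. Then $ea-a\to0$, $ae-ea=\pi[a,N]\to0$, $\pi(M)=1$, and
\[
\begin{split}
[a,M]={}&(a-ae)\otimes(1-e)-(1-e)\otimes(a-ea)\\
&+(2-e)\cdot[a,N]-(ae-ea)\cdot N\to0.
\end{split}
\]
The elements $(b\otimes1)(a\otimes1-1\otimes a)$, with $a\in A$ and $b\in A_+$, span a dense subspace of $I^\Delta$. By boundedness, $vM\to0$ for all $v\in I^\Delta$. Thus $1\otimes1-M$ is a right b.a.i. in $I^\Delta$.
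\end{proof}

A \emph{diagonal} of a unital $\Ptens$-algebra $A$ is an element $d\in A\Ptens A$ such that $a\cdot d=d\cdot a$ for all $a$ and $\pi(d)$ is the identity of $A$. Algebras with a diagonal are called \emph{contractible}. Selivanov \cite{Sel} showed that a contractible, semiprime, locally $m$-convex Fr\'echet algebra with the approximation property is a product of full matrix algebras. For nuclear algebras, our results give a structure theorem that assumes amenability alone.

\begin{theorem}
\label{thm:nuclear}
Each nonzero amenable nuclear Fr\'echet algebra $A$ is unital and contractible. Its identity is the sum of a finite or absolutely convergent series of orthogonal central idempotents $z_k$ such that every $z_kA$ is a full matrix algebra.
\end{theorem}
\begin{proof}
\emph{Step 1.} By Theorem~\ref{thm:amen}, $A$ has a bounded approximate diagonal. It has a cluster point $d$ in the Montel space $A\Ptens A$. Then $\pi(d)$ is a central left identity, so $A$ is unital and $d$ is a diagonal.

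Let $B$ be any contractible nuclear Fr\'echet algebra. Each unital Fr\'echet $B$-module $X$ is a retract of $B\Ptens X$, and so it is flat. By Corollary~\ref{cor:proj}, applied to $B$ and to $B^\op$, closed left ideals of $B$ have right identities, and closed right ideals have left identities. Consequently, each closed two-sided ideal is generated by a central idempotent. This applies to $A$. It also applies to $B=A\Ptens A^\op$, which has the tensor product of the diagonals of its factors as a diagonal.

\emph{Step 2.} Write $d=\sum_i\lambda_ia_i\otimes b_i$, where $\sum|\lambda_i|<\infty$ and the sequences $(a_i)$ and $(b_i)$ are bounded. We claim that
\begin{equation}
\label{eq:flip}
\sum_i\lambda_ib_iva_i\ne0\quad\text{for some }v\in A.
\end{equation}
Let $B=A\Ptens A^\op$ act on $A$ by $(a\otimes b)\cdot v=avb$. The flip $\sigma(a\otimes b)=b\otimes a$ is an involutive antiautomorphism of $B$. By Step 1, the annihilator of the $B$-module $A$ is $wB$ for a central idempotent $w$. The operator $E(x)=\sum\lambda_ia_ixb_i$ maps $A$ into its center $Z(A)$, and
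\[
(E\otimes\id)(w)=\sum_i\lambda_i(a_i\otimes1)w(b_i\otimes1)=w.
\]
Thus $w$ lies in the closure of $Z(A)\otimes A$, whence $\sigma(w)\cdot1=w\cdot1=0$. Since $\sigma(w)$ is central and $A=B\cdot1$, it follows that $\sigma(w)\in wB$. So $wB$ is invariant under $\sigma$. As $d\cdot1=1$, we conclude that $\sigma(d)\notin wB$, which is \eqref{eq:flip}.

\emph{Step 3.} Choose $f\in A^*$ that does not vanish at the element \eqref{eq:flip}, and put $u=\sum\lambda_if(a_i)b_i$. Since $d\cdot x=x\cdot d$, for each $c\in A$ the operator $T_c(x)=uxc$ has the form
\[
T_c(x)=\sum_i\lambda_if(xa_i)\,b_ic.
\]
The functionals $x\mapsto f(xa_i)$ are equicontinuous, so they are dominated by a Hilbertian seminorm $p$. Hence $T_c=S_c\tau$, where $\tau\colon A\to A_p$ is the canonical map and $S_c\colon A_p\to A$ is given by the same series. The operator $\tau S_c$ on the Hilbert space $A_p$ is of trace class, with trace $\sum\lambda_if(b_ica_i)$. For each $\lambda\ne0$, the map $\tau$ identifies the $\lambda$-eigenspaces of $T_c$ and $\tau S_c$, so these are finite-dimensional.

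By Lidskii's theorem, the trace of a trace class operator is the sum of its eigenvalues. Therefore $T_v$ has a nonzero eigenvalue. The operator $T_1$ commutes with $T_v$ and is injective on the corresponding eigenspace, so $T_1$ also has a nonzero eigenvalue. The associated eigenspace $H$ of $T_1$ is a nonzero finite-dimensional right ideal. Then $\{a:Ha=0\}$ is a proper closed two-sided ideal of finite codimension. By Step 1 it equals $(1-z)A$ for a central idempotent $z\ne0$. The algebra $zA$ is finite-dimensional, and it is semisimple because its left ideals are generated by idempotents. Hence some central idempotent of $A$ generates a full matrix algebra.

\emph{Step 4.} Let $(z_k)_{k\in\Gamma}$ be the family of all such idempotents; they are orthogonal. For $S\subset\Gamma$, let $z_S$ be the central idempotent generating the closure of $\sum_{k\in S}z_kA$. We have $z_\Gamma=1$, since otherwise Steps 2 and 3 would apply to the contractible algebra $(1-z_\Gamma)A$. In particular, $1$ is the limit of a sequence in $\sum_kz_kA$, and so $\Gamma$ is at most countable.

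The set $G=\{g\in Z(A):g^2=1\}$ is closed in $A$, so it is a Polish group. The signs in $gz_k=\pm z_k$ define a continuous homomorphism $G\to\{\pm1\}^\Gamma$. It is injective because $\sum_kz_kA$ is dense, and surjective because $1-2z_S\in G$ for all $S$. By the open mapping theorem for Polish groups, it is a homeomorphism. Thus $S\mapsto z_S$ is continuous for the product topology on the subsets of $\Gamma$, and $\sum z_k$ converges to $1$ unconditionally. In a nuclear Fr\'echet space, such convergence is absolute.
\end{proof}

\begin{remark}
One cannot conclude that $A$ is the full product of the algebras $z_kA$. For example, the space of holomorphic functions on the unit disc with the Hadamard product has the diagonal $\sum_k\zeta^k\otimes\zeta^k$ (cf.\ \cite{PirK}).
\end{remark}

\section{Counterexamples}
\label{sect:ex}

We first show that quasinormability is the weakest condition on the underlying Fr\'echet space that is stable under tensoring with $\ell^1$ and turns locally bounded approximate identities into bounded ones. Our algebra is a vector-valued version of the semilattice algebra from \cite[Section 10]{Pir09}. For related descriptions of quasinormability by sequences of functionals, see \cite{BL}.

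\begin{theorem}
\label{thm:sharp}
A Fr\'echet space $E$ is quasinormable if and only if each Fr\'echet algebra with underlying space $\ell^1\Ptens E$ that has a right locally b.a.i. has a right b.a.i. If $E$ is not quasinormable, then $\ell^1\Ptens E$ carries a locally $m$-convex product with a two-sided locally b.a.i. and with neither a left nor a right b.a.i.
\end{theorem}
\begin{proof}
If $E$ is quasinormable, then so is $\ell^1\Ptens E$, and Theorem~\ref{thm:qn} applies to the algebra viewed as an ideal of its unitization.

Suppose that \eqref{eq:QN} fails. Then $E$ has an increasing fundamental sequence of seminorms $\|\cdot\|_k$, with closed unit balls $U_k$, and there are $m_k\in\N$ and $\eps_k>0$ such that $U_k\not\subset CU_{m_k}+\eps_kU_1$ for all $C$. For $k,j\in\N$, choose $x_{kj}\notin jU_{m_k}+kU_1$ with $\|x_{kj}\|_k\le k/\eps_k$. The Hahn--Banach theorem gives $f_{kj}\in E^*$ such that
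\begin{equation}
\label{eq:fkj}
f_{kj}(x_{kj})=1,\qquad|f_{kj}|\le\frac1k\|\cdot\|_1,\qquad|f_{kj}|\le\frac1j\|\cdot\|_{m_k}.
\end{equation}
Enumerate the pairs $(k,j)$ by a bijection $i=i(k,j)\in\N$, and write $x_i$ and $f_i$ accordingly.

The space $B=\ell^1\Ptens E$ consists of the series $y=\sum y_i\delta_i$ with $y_i\in E$ and $\|y\|_k=\sum_i\|y_i\|_k<\infty$ for all $k$. Define
\[
(y\delta_h)(z\delta_i)=
\begin{cases}
f_i(z)\,y\delta_h,&h\le i,\\
f_h(y)\,z\delta_i,&h>i.
\end{cases}
\]
With either bracketing, a triple product retains the leftmost factor of smallest index and replaces the other two by the values of their functionals. So the product is associative. Since $|f_i|\le\|\cdot\|_1$, it extends to $B$, and all the seminorms $\|\cdot\|_k$ are submultiplicative. The element $e_i=x_i\delta_i$ is a two-sided identity for all $y\delta_h$ with $h<i$. For fixed $k$, the sequence $(e_{i(k,j)})_{j\in\N}$ is $\|\cdot\|_k$-bounded, and hence it is an approximate identity for $\|\cdot\|_k$. Thus $B$ has a two-sided locally b.a.i.

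The formula $\chi_n(y)=\sum_{i\ge n}f_i(y_i)$ defines nonzero continuous characters of $B$. Let $K,J\in\N$. If $n>i(k,j)$ for all $k\le K$ and $j\le J$, then \eqref{eq:fkj} gives
\[
|\chi_n(y)|\le\frac1K\|y\|_1+\frac1J\sum_{k\le K}\|y\|_{m_k}.
\]
Therefore $\chi_n\to0$ uniformly on bounded sets. On the other hand, each one-sided approximate identity $(u_\alpha)$ satisfies $\lim_\alpha\chi_n(u_\alpha)=1$ for every $n$. So it cannot be bounded.
\end{proof}

We turn to condition $(*)$. Problems (1)--(3) of \cite{Pir07} ask whether the weak complementation of all the $I_n$ depends on the decomposition, whether it follows from the weak complementation of $I$, and whether it implies the latter. Problems (4)--(6) are the same questions for complementation. The next two examples show that in both versions the answers are yes, no, and no.

\begin{example}
Let $N$ be an uncomplemented closed subspace of a reflexive Banach space $G$. Give $A=(N\oplus G)^\N$ the zero product, and consider the complemented ideal $I=(N\oplus0)^\N$. For $a=(x_k,y_k)_{k\in\N}\in A$, put
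\[
p_n(a)=\sum_{k\le n}(\|x_k\|+\|y_k\|),\qquad p_n'(a)=p_n(a)+\|x_{n+1}+y_{n+1}\|.
\]
Both sequences of seminorms define the topology of $A$. For the first one, all the $I_n$ are complemented. For the second one, $A_n=(N\oplus G)^n\oplus G$ and $I_n=(N\oplus0)^n\oplus N$. Hence no $I_n$ is complemented in $(A_n)_+$, and by reflexivity none is weakly complemented.
\end{example}

The second example also shows that the word ``locally'' cannot be dropped from Theorem~\ref{thm:A}(iii), in contrast with the Banach case.

\begin{example}
Let $B$ be the algebra constructed in Theorem~\ref{thm:sharp}. Extend $\|\cdot\|_k$ and $\chi_n$ to $B_+$ in the usual way, and put $\nu=\sum_n2^{-n}|\chi_n|$. Then $\nu\le\|\cdot\|_1$ and $\nu(1-e_i)=2^{-i}$. Let $M$ be the $B$-bimodule of all sequences $m=(m_t)$ in $B_+$ with $\sum_t\nu(m_t)<\infty$. Put $A=B\oplus M$, with the product $(b,m)(b',m')=(bb',bm'+mb')$ and the submultiplicative seminorms
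\[
q_k(b,m)=\|b\|_k+\sum_{t\le k}\|m_t\|_k+\sum_{t>k}\nu(m_t).
\]
This is a locally $m$-convex Fr\'echet algebra. The elements $(e_i,0)$ provide a locally b.a.i. for the closed ideal
\[
I=\{(b,m):m_t\in B\text{ for all }t\},
\]
so $A_+/I$ is strictly flat. Let $1_t\in M$ have $1$ in the $t$th place and $0$ elsewhere. For $t>k$, this element lies in the $q_k$-closure of $I$. Hence $I_k$ has finite codimension in $(A_k)_+$, and so it is complemented.

Suppose that $Q$ is a continuous projection of $A_+^*$ onto $I^\perp$. Define $\chi_{n,t}\in A_+^*$ by $\chi_{n,t}(\lambda+(b,m))=\chi_n(m_t)$. The set $\{2^{-n}\chi_{n,t}:n,t\in\N\}$ is equicontinuous. Its image under $Q$ is strongly bounded, and so it is dominated on $A$ by a multiple of some $q_k$. For $t=k+1$ it follows that $(Q\chi_{n,t})(1_t)=0$ for all $n$. But as $n\to\infty$, the functionals $\chi_{n,t}$ converge strongly to the functional $\kappa_t$ that takes the scalar part of $m_t$. Since $\kappa_t\in I^\perp$ and $\kappa_t(1_t)=1$, we have a contradiction. Thus $I$ is not weakly complemented, and in particular it is not complemented.
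\end{example}

For locally $m$-convex algebras, the strict flatness of a cyclic module can be tested on Banach modules \cite[Theorem 7.2(iii)]{Pir09}. This part of Pirkovskii's theorem does not extend to general Fr\'echet algebras.

\begin{example}
\label{ex:Arens}
Let $L^\omega=\bigcap_{p<\infty}L^p[0,1]$ be the Arens algebra. Put $A=L^\omega[t]/(t^2)$ and $I=tL^\omega$. The indicator function of a set tends to $0$ in $A$ as the measure of the set tends to $0$. On a Banach $A$-module $Y$, the indicators of sufficiently small sets therefore act as idempotents of norm less than $1$, i.e., as zero. The identity of $A$ is a finite sum of such indicators, so $A$ acts on $Y$ by zero. Hence $Y\ptens{A}(A_+/I)=Y$, and the tensor product functor is exact on Banach modules. However, $I\ne0$ and $I^2=0$, so $A_+/I$ is not strictly flat by Theorem~\ref{thm:cyclic}. Since $I$ is complemented, it is not even flat.
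\end{example}

\begin{thebibliography}{99}
\bibitem{Ar}
Aristov, O. Yu.
\emph{On approximation of flat Banach modules by free modules}.
Sb. Math. \textbf{196} (2005), no.~11, 1553--1583.
\bibitem{BL}
Bonet, J.; Lindstr\"om, M.
\emph{Convergent sequences in duals of Fr\'echet spaces}.
Functional Analysis (Essen, 1991), 391--404, Dekker, New York, 1994.
\bibitem{Cr}
Crann, J.
\emph{Finite presentation, the local lifting property, and local approximation properties of operator modules}.
arXiv:2008.09102.
\bibitem{Hel71}
Helemskii, A. Ya.
\emph{A periodic product of modules over Banach algebras}.
Functional Anal. Appl. \textbf{5} (1971), 84--85.
\bibitem{HelBook}
Helemskii, A. Ya.
\emph{The Homology of Banach and Topological Algebras}.
Kluwer, Dordrecht, 1989.
\bibitem{Hel31}
Helemskii, A. Ya.
\emph{31 problems of the homology of the algebras of analysis}.
Lecture Notes in Math. \textbf{1573}, 54--78, Springer, Berlin, 1994.
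\bibitem{HS}
Helemskii, A. Ya.; Sheinberg, M. V.
\emph{Amenable Banach algebras}.
Functional Anal. Appl. \textbf{13} (1979), no.~1, 32--37.
\bibitem{Jar}
Jarchow, H.
\emph{Locally Convex Spaces}. Teubner, Stuttgart, 1981.
\bibitem{Joh}
Johnson, B. E.
\emph{Approximate diagonals and cohomology of certain annihilator Banach algebras}.
Amer. J. Math. \textbf{94} (1972), 685--698.
\bibitem{Kal}
Kalton, N. J.
\emph{Locally complemented subspaces and $\mathcal L_p$-spaces for $0<p<1$}.
Math. Nachr. \textbf{115} (1984), 71--97.
\bibitem{Ko}
K\"othe, G.
\emph{Topological Vector Spaces II}. Springer, New York, 1979.
\bibitem{Lam}
Lam, T. Y.
\emph{Lectures on Modules and Rings}. Springer, New York, 1999.
\bibitem{MV}
Meise, R.; Vogt, D.
\emph{Introduction to Functional Analysis}. Clarendon Press, Oxford, 1997.
\bibitem{Pir07}
Pirkovskii, A. Yu.
\emph{Strictly flat cyclic Fr\'echet modules and approximate identities}.
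Topological Algebras and Applications, Contemp. Math. \textbf{427}, Amer. Math. Soc., 2007; arXiv:math/0511132.
\bibitem{Pir09}
Pirkovskii, A. Yu.
\emph{Flat cyclic Fr\'echet modules, amenable Fr\'echet algebras, and approximate identities}.
Homology Homotopy Appl. \textbf{11} (2009), no.~1, 81--114; arXiv:math/0610528.
(Numbering in this and the preceding item refers to the arXiv versions.)
\bibitem{PirK}
Pirkovskii, A. Yu.
\emph{Homological dimensions and approximate contractibility for K\"othe algebras}.
arXiv:1006.5141.
\bibitem{PP}
Pirkovskii, A. Yu.; Piszczek, K.
\emph{Topological amenability and K\"othe co-echelon algebras}.
arXiv:2012.08956.
\bibitem{Pod}
Podara, C. P.
\emph{On strictly flat Fr\'echet modules}.
Topological Algebras and Applications, Contemp. Math. \textbf{427}, Amer. Math. Soc., 2007.
\bibitem{Sel}
Selivanov, Yu. V.
\emph{Fr\'echet algebras of global dimension zero}.
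Algebra (Krasnoyarsk, 1993), 225--236, de Gruyter, Berlin, 1996.
\end{thebibliography}
\end{document}
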